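\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\MF}{\mathcal F}
\newcommand{\MG}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\begin{document}
\title{Quadratic Gr\"obner bases without Koszul filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ene, Herzog and Hibi proved that a quadratic reverse lexicographic Gr\"obner basis yields a linear flag. We show that it need not yield a Koszul filtration, even for a Gorenstein monomial curve or a normal Gorenstein toric ring, over any field. This disproves a conjecture of Berghofer, Nicklasson, Thompson and Westerb\"ack. We also show that a quadratic lexicographic Gr\"obner basis need not yield a linear flag, and that there are Koszul binomial edge ideals without Koszul filtration.
\end{abstract}
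\maketitle

\section*{Introduction}
Let $R=S/I$ be a standard graded algebra over a field $K$, where $S$ is a polynomial ring and $I$ contains no linear form. There are two usual ways to prove that $R$ is Koszul. One is to find a quadratic Gr\"obner basis of $I$. The other, due to Conca, Trung and Valla \cite{CTV}, is to find a \emph{Koszul filtration}. This is a family of ideals generated by linear forms, including the graded maximal ideal, such that each nonzero member $J$ properly contains a member $J'$ for which $J/J'$ is cyclic and $J':J$ is a member. Every Koszul filtration contains a \emph{linear flag}, that is, a chain from $0$ to the maximal ideal which adds one linear form at a time and whose successive colon ideals are generated by linear forms.

The main theorem of Ene, Herzog and Hibi \cite[Theorem 1.1]{EHH} states that $R$ has a linear flag if $I$ has a quadratic Gr\"obner basis for a reverse lexicographic order. Two questions arise. Can the conclusion be strengthened to the existence of a Koszul filtration? Can the hypothesis on the monomial order be dropped?

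A Koszul filtration does exist if $I$ is toric and has a quadratic Gr\"obner basis for \emph{every} reverse lexicographic order \cite[Corollary 1.4]{EHH}; see D'Al\`i \cite{D} for an extension. Berghofer, Nicklasson, Thompson and Westerb\"ack \cite{BNTW} generalized the colon ideal computations of \cite{EHH}. With the help of a computer they also found the first algebra with a quadratic Gr\"obner basis and no Koszul filtration. They conjectured, however, that a Koszul filtration exists whenever $I$ has a reduced Gr\"obner basis of quadratic binomials whose terms have disjoint support \cite[Conjecture 1.4]{BNTW}. This would cover all toric ideals with a quadratic Gr\"obner basis. Berghofer \cite{B} then showed that the pinched Veronese, a Koszul toric ring, has no Koszul filtration. But that ring has no quadratic Gr\"obner basis in its toric coordinates, and none is known in other coordinates.

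We answer both questions in the negative. In Section~\ref{one} we prove that the conjecture fails over every field, even for toric ideals and the reverse lexicographic order (Theorem~\ref{toric}). One counterexample is a Gorenstein monomial curve in $\mathbb P^{13}$, and another is the normal Gorenstein toric ring of a lattice simplex. All filtrations are excluded, not only those generated by variables, and no computer calculation is used. The ideals are sums of two Veronese ideals which share some variables. We show that a Koszul filtration would have a subfamily, closed under colon ideals, which involves the equations of only one summand. The poles of the Hilbert series force this subfamily to contain large ideals, and these involve the other summand as well.

In Section~\ref{two} we show that a quadratic lexicographic Gr\"obner basis does not even give a linear flag. This happens for a binomial ideal in six variables (Theorem~\ref{lex}) and for a factorial complete intersection (Theorem~\ref{ufd}). We then turn to the problem, posed in \cite[Section 2]{EHH}, of finding the graphs whose binomial edge ideal admits a Koszul filtration. The Koszul binomial edge ideals were classified by LaClair, Mastroeni, McCullough and Peeva \cite{LMMP}. Theorem~\ref{graph} shows that the two classes are different.

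\section{Gr\"obner bases and Koszul filtrations of toric rings}
\label{one}

Our main result is the following.

\begin{Theorem}\label{toric}
Let $K$ be any field, and let $R$ be one of the following toric rings.
\begin{enumerate}
\item[(a)] $R=K[s^{64-a}t^a: a\in\{0,8,13,16,18,20,26,29,32,33,36,40,50,64\}]$.
\item[(b)] $R=K[\Gamma]$, where $\Gamma\subset\QQ^{18}$ is the monoid generated by the vectors $v_{k,i}+v_{k,j}$ with $k\in\{1,2\}$ and $1\leq i,j\leq16$. Here the $v_{k,i}$ with $i\leq 8$ or $i=16$ are the $18$ unit vectors, and
\[
v_{k,8+i}=\tfrac12(v_{3-k,\,2i-1}+v_{3-k,\,2i})\quad\text{for } i=1,\ldots,7.
\]
\end{enumerate}
Then the toric ideal of $R$ has a quadratic Gr\"obner basis with respect to a reverse lexicographic order, and $R$ has no Koszul filtration. Both rings are Gorenstein, and the ring in {\rm (b)} is normal.
\end{Theorem}

The binomials in a reduced Gr\"obner basis of a toric ideal have coprime terms. Hence both rings are counterexamples to \cite[Conjecture 1.4]{BNTW}. They are instances of a general construction.

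\begin{Theorem}\label{criterion}
Let $n\geq4$ be a power of $2$. Let $Y_1$ and $Y_2$ be symmetric $n\times n$ matrices of variables of $S$, such that in each matrix the entries on and above the diagonal are distinct. Let $V_k$ be the span of the entries of $Y_k$, and $Q_k$ the span of its $2$-minors. Assume that:
\begin{enumerate}
\item[(i)] no variable occurs off the diagonal in both matrices;
\item[(ii)] the variables are ordered so that in each of the two matrices $(y_{ij})$ we have $y_{ii}<y_{ij}$ for $j\neq i$, and $y_{ab}<y_{ac},y_{ad},y_{bc},y_{bd}$ for $a<b<c<d$;
\item[(iii)] for $k=1,2$ and each hyperplane $H$ of $V_k$, the ideal $HS$ contains a nonzero element of $Q_{3-k}$.
\end{enumerate}
Then $I=(Q_1+Q_2)$ has a quadratic Gr\"obner basis with respect to the induced reverse lexicographic order, and $S/I$ has no Koszul filtration.
\end{Theorem}

The proof requires some notation and four lemmas, which will be used again in Section~\ref{two}. Let $I$ be any ideal generated by a space $Q$ of quadrics, let $R=S/I$, and put $V=S_1=R_1$. We describe an ideal generated by linear forms by its linear part $N\subset V$, and we set
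\[
\Lambda(N)=Q\cap NV .
\]
Let $\mu\colon S\otimes Q\to S$ be the multiplication map, and $Z$ its kernel. The elements of $Z\cap(V\otimes Q)$ are the \emph{linear syzygies} of $I$.

A \emph{step} is a triple $(N',N,C)$ of subspaces of $V$ such that $N=N'\oplus K\ell$ and $N'R:\ell=CR$ for some $\ell\in V$. The Hilbert series then satisfy
\begin{equation}\label{hilb}
H_{R/NR}(t)=H_{R/N'R}(t)-tH_{R/CR}(t).
\end{equation}
For each $r\in C$ the product $\ell r$ is congruent modulo $N'V$ to an element of $\Lambda(N)$. Consequently,
\begin{equation}\label{tau}
\text{for each } f\in CV \text{ there is } \tau\in V\otimes\Lambda(N) \text{ with } \ell f-\mu(\tau)\in N'S.
\end{equation}

Given a Koszul filtration $\MF$, we fix for each nonzero $N\in\MF$ a step $(N',N,C)$ with $N',C\in\MF$, and call it the step of $N$. Every $N\in\MF$ is reached from $0$ by steps. It is therefore \emph{linearly presented}: the $R$-module of syzygies of a basis of $N$ is generated by linear ones.

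We call $N$ \emph{regular} if one, and hence every, basis of $N$ is an $R$-sequence. Subspaces of regular spaces are regular. A regular space $N$ has only Koszul syzygies, so it is linearly presented and $\Lambda(N)=0$. Suppose that $(N',N,C)$ is a step with $N'$ regular. Then for $r\in C$ there is a unique $g(r)\in Q$ with
\begin{equation}\label{g}
g(r)\equiv \ell r \pmod{N'V}.
\end{equation}
The map $g$ is linear, with kernel $N'$ and image $\Lambda(N)$. If moreover $C\neq N'$, then $C$ is not regular, since any $r\in C\setminus N'$ is a zero divisor on $R/N'R$.

The first lemma is a standard change of rings argument.

\begin{Lemma}\label{lift}
Let $N$ be linearly presented, and let $\sigma\in S\otimes Q$ satisfy $\mu(\sigma)\in NS$. Then $\sigma\in Z+S\otimes\Lambda(N)+NS\otimes Q$.
\end{Lemma}

\begin{proof}
Write $\mu(\sigma)=\sum_i c_ih_i$, where the $c_i$ form a basis of $N$. Then $(h_i)$ is a syzygy of $(c_i)$ over $R$. Hence $h_i=\sum_j p_jr_{ji}+\mu(\tau_i)$ with $p_j\in S$, $\tau_i\in S\otimes Q$ and linear forms $r_{ji}$ such that $\gamma_j=\sum_ic_ir_{ji}\in Q$. We have $\gamma_j\in\Lambda(N)$, and $\sigma-\sum_jp_j\otimes\gamma_j-\sum_ic_i\tau_i\in Z$.
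\end{proof}

Given a direct sum decomposition of $Q$, we denote the components of elements of $Q$ and of $S\otimes Q$ by subscripts. We call $Q=Q_1\oplus Q_2$ \emph{split} if both components of every linear syzygy are syzygies.

Suppose that $Q_1$ and $Q_2$ are spanned by Gr\"obner bases whose initial terms involve disjoint sets of variables. Then the union is a Gr\"obner basis, and the sum $Q_1+Q_2$ is direct and split. Indeed, by Schreyer's theorem \cite[Theorem 15.10]{E} the syzygies are generated by those obtained from the $S$-pairs, and a mixed pair gives a Koszul syzygy, which is not linear.

\begin{Lemma}\label{split}
Let $Q=Q_1\oplus Q_2$ be split, and let $(N',N,C)$ be a step with $N'$ linearly presented.
\begin{enumerate}
\item[(a)] If $\Lambda(N)\subset Q_k$, then $\Lambda(C)\subset Q_k$.
\item[(b)] If $N'$ is regular and $\dim C/N'\geq2$, then $\Lambda(N)\subset Q_1$ or $\Lambda(N)\subset Q_2$.
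\end{enumerate}
\end{Lemma}

\begin{proof}
All congruences are modulo the prime ideal $N'S$. If $\Lambda(N')\subset Q_k$ and $u=3-k$, then Lemma~\ref{lift} and the splitting give
\begin{equation}\label{comp}
\sigma\in V\otimes Q,\quad \mu(\sigma)\equiv0\quad\Longrightarrow\quad\mu(\sigma_u)\equiv0 .
\end{equation}

(a) Let $f\in\Lambda(C)$, choose $\tau$ as in \eqref{tau}, and apply \eqref{comp} to $\sigma=\ell\otimes f-\tau$. Since $\tau_u=0$, we get $\ell f_u\equiv0$. Hence $f_u\in\Lambda(N')\cap Q_u=0$.

(b) Here $\Lambda(N')=0$, so \eqref{comp} holds for both values of $u$. Let $r\in C\setminus N'$, and choose $r'\in C$ independent of $r$ modulo $N'$. Applying \eqref{comp} to $r'\otimes g(r)-r\otimes g(r')$ we obtain $r'g_u(r)\equiv rg_u(r')$. As $S/N'S$ is factorial, $g_u(r)\equiv\ell_ur$ for a linear form $\ell_u$. Now apply \eqref{comp} to $\ell_2\otimes g_1(r)-\ell_1\otimes g_2(r)$. This gives $\ell_1\ell_2r\equiv0$. So $\ell_u\equiv0$ for some $u$, and then $g_u(r)\in\Lambda(N')=0$. Thus $C=\ker g_1\cup\ker g_2$. A vector space is not the union of two proper subspaces, so $g_1=0$ or $g_2=0$.
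\end{proof}

The next lemma provides a step to which part (b) applies. It rests on the familiar relation between exact zero divisors and the vanishing of the Hilbert series at $-1$; compare \cite{HS}.

\begin{Lemma}\label{start}
Suppose that $I\neq0$ and $H_R(-1)\neq0$. Then every Koszul filtration of $R$ has a member $N$ whose step $(N',N,C)$ has $N'$ regular and $\dim C/N'\geq2$.
\end{Lemma}

\begin{proof}
The member $V$ is not regular. Let $e+1$ be the least dimension of a nonregular member. For every nonregular member $N$ of this dimension, $N'$ is regular and $C\neq N'$, so that $C$ is not regular. Suppose that always $\dim C=e+1$. Then the formula $H_{R/NR}=(1-t)^eH_R-tH_{R/CR}$ can be iterated indefinitely, and it gives $H_{R/NR}=(1-t)^eH_R/(1+t)$. This is impossible, since a Hilbert series has no pole at $-1$.
\end{proof}

A subfamily $\MG$ of a Koszul filtration is \emph{closed} if, together with any $N\neq0$, it contains the spaces $N'$ and $C$ of its step. A subspace of $V$ is \emph{covered} by $\MG$ if it lies in some member of $\MG$.

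\begin{Lemma}\label{descent}
Let $\MG$ be closed, and let $W\neq0$ be covered by $\MG$. Then $W$ has a hyperplane $W'$ such that $\{r\in V: rW\subset W'R\}$ is covered by $\MG$.
\end{Lemma}

\begin{proof}
Choose $N\in\MG$ of least dimension with $W\subset N$, and let $(N',N,C)$ be its step. Then $W'=W\cap N'$ is a hyperplane of $W$, and $N=N'+W$. Hence $C$ contains the given space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
\emph{The Gr\"obner basis.} Let $A=K[\xi_1,\ldots,\xi_n]$. For $Y_k=(y_{ij})$ consider the map $K[V_k]\to A$, $y_{ij}\mapsto\xi_i\xi_j$, and the minors
\begin{gather*}
y_{ia}y_{ib}-y_{ii}y_{ab}\qquad(a,b\neq i),\\
y_{ac}y_{bd}-y_{ab}y_{cd},\qquad y_{ad}y_{bc}-y_{ab}y_{cd}\qquad(a<b<c<d).
\end{gather*}
By (ii), the first term of each is its initial term. The monomials divisible by none of these terms are the products of a monomial in the diagonal entries with a monomial
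\[
y^{(k)}_E=y_{i_1i_2}y_{i_3i_4}\cdots,
\]
where $E=\{i_1<i_2<\cdots\}\subset[n]$ has even cardinality. They have distinct images in $A$. So the listed minors form a Gr\"obner basis of the kernel, and the kernel is $(Q_k)$.

The initial terms involve only off-diagonal entries. By (i), the union of the two bases is a Gr\"obner basis of $I$, and $Q=Q_1\oplus Q_2$ is split. Let $z_1,\ldots,z_d$ be the variables which occur off the diagonal in neither matrix. Then $R=S/I$ is a free $K[z_1,\ldots,z_d]$-module with basis $\{y^{(1)}_{E_1}y^{(2)}_{E_2}\}$. In particular,
\begin{equation}\label{series}
H_R(t)=\frac{h(t)^2}{(1-t)^d},\qquad h(t)=\sum_i\binom n{2i}t^i .
\end{equation}
We have $h(-\tan^2\theta)=\cos(n\theta)/\cos^n\theta$. Hence $h(-1)\neq0$, and the roots of $h(-t)$ are the numbers
\[
\tan^2\frac{(2j-1)\pi}{2n}=\frac{1-\cos((2j-1)\pi/n)}{1+\cos((2j-1)\pi/n)},\qquad j=1,\ldots,n/2 .
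\]
They are conjugate over $\QQ$, because $n$ is a power of $2$.

\smallskip
\emph{A closed subfamily.} Suppose that $R$ has a Koszul filtration $\MF$. By Lemma~\ref{start} and Lemma~\ref{split}(b), there is $k\in\{1,2\}$ such that
\[
\MG=\{N\in\MF:\Lambda(N)\subset Q_k\}
\]
has a nonregular member. By Lemma~\ref{split}(a), $\MG$ is closed. We shall show that $\MG$ covers a hyperplane of $V_k$, which contradicts (iii).

\smallskip
\emph{The subfamily has a large member.} For $N\in\MG$ put $m(N)=\dim(N\cap V_k)$ and $e(N)=\dim N-m(N)$. Let $M$ be the maximum of the $m(N)$, and consider the power series
\[
P_N(t)=\frac{H_{R/NR}(-t)}{(1+t)^{e(N)}H_R(-t)} .
\]
Let $(N',N,C)$ be the step of $N$. If $r\in C\setminus N'$, then $\ell r$ is congruent modulo $N'S$ to an element of $Q_k\subset K[V_k]$. In the polynomial ring $S/N'S$, the factors of a nonzero polynomial in a given set of variables are polynomials in the same variables. Hence $\ell,r\in N'+V_k$. By \eqref{hilb} this leaves two cases.
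\begin{itemize}
\item If $m(N)=m(N')$, then $C=N'$ and $P_N=P_{N'}$.
\item If $m(N)=m(N')+1$, then $e(N)=e(N')=e(C)$ and $P_N=P_{N'}+tP_C$.
\end{itemize}
Following the steps from $N$ down to $0$, we obtain
\[
P_N=1+t\,(P_{C_1}+\cdots+P_{C_{m(N)}})\quad\text{with } C_i\in\MG .
\]
If $N$ is not regular, then one of the $C_i$ is not regular, namely the colon space of the lowest step with $C\neq N'$. By induction on $j$, the coefficient of $t^j$ in $P_N$ lies between $0$ and $M^j$, and it is positive if $N$ is not regular.

Fix a nonregular $N\in\MG$. Then $(1+t)^{e(N)}P_N$ is not a polynomial. By \eqref{series} it has the form $p(t)/h(-t)^2$ with $p\in\ZZ[t]$. So it has a pole at one root of $h(-t)$, and hence at all of them. Since $P_N$ converges for $|t|<1/M$, it follows that
\[
M\geq\cot^2\frac{\pi}{2n}>\frac{4n^2}{\pi^2}-1>\frac{(n+1)(n+2)}6 ,
\]
where the last inequality uses $n\geq4$. In other words, $nM>\dim A_3$.

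\smallskip
\emph{The subfamily covers a hyperplane.} Identify $V_k$ with $A_2$. Every identity in $A_4$ between products of elements of $A_2$ then holds in $R$. Since $nM>\dim A_3$, there is a covered subspace $W\subset A_2$ for which the multiplication $W\otimes A_1\to A_3$ is not injective. Choose $W$ of least dimension, and write $W=W'\oplus Kq$ with $W'$ as in Lemma~\ref{descent}. The multiplication is injective on $W'\otimes A_1$, so $\xi q\in W'A_1$ for some nonzero $\xi\in A_1$. Then $(\xi A_1)W\subset W'A_2$, and therefore $\xi A_1$ is covered.

Now apply Lemma~\ref{descent} to $\xi A_1$. The hyperplane it provides has the form $\xi U$ with $U$ a hyperplane of $A_1$. Since $(UA_1)(\xi A_1)\subset(\xi U)A_2$, the space $UA_1$ is covered. This space is a hyperplane of $A_2=V_k$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toric}]
In both cases we exhibit matrices satisfying (i)--(iii) whose minors lie in the toric ideal, and we check that the standard monomials found above have distinct images. The minors then generate the toric ideal, and Theorem~\ref{criterion} applies. Moreover, $R$ is then a Cohen--Macaulay graded domain whose $h$-polynomial $h(t)^2$ is symmetric. Such a ring is Gorenstein by \cite[Theorem 4.4]{St}.

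(a) Let $z_a$ be the variable mapping to $s^{64-a}t^a$. Put
\[
Y_1=\begin{pmatrix}
z_0&z_{16}&z_{20}&z_{13}\\
z_{16}&z_{32}&z_{36}&z_{29}\\
z_{20}&z_{36}&z_{40}&z_{33}\\
z_{13}&z_{29}&z_{33}&z_{26}
\end{pmatrix},\qquad
Y_2=\begin{pmatrix}
z_0&z_{32}&z_{8}&z_{18}\\
z_{32}&z_{64}&z_{40}&z_{50}\\
z_{8}&z_{40}&z_{16}&z_{26}\\
z_{18}&z_{50}&z_{26}&z_{36}
\end{pmatrix}.
\]
The indices form the addition tables of $(0,16,20,13)$ and $(0,32,8,18)$, so the minors lie in the toric ideal. Condition (i) is clear, and (ii) holds when the variables are listed in increasing order as
\[
z_0,\ z_{64},\ z_{32},\ z_{16},\ z_8,\ z_{40},\ z_{20},\ z_{36},\ z_{18},\ z_{50},\ z_{26},\ z_{13},\ z_{29},\ z_{33}.
\]
The entries $z_{16},z_{32},z_{36}$ of the second row of $Y_1$ lie in $V_2$, and the entries $z_{40},z_{16},z_{26}$ of the third row of $Y_2$ lie in $V_1$. So a hyperplane $H$ of $V_k$ contains two independent forms from one row of $Y_{3-k}$. Under $V_{3-k}=A_2$ they become $\xi l$ and $\xi l'$ with $\xi,l,l'\in A_1$. For $\eta\in A_1\setminus K\xi$, the quadric $(\xi l)\cdot(\eta l')-(\xi l')\cdot(\eta l)$ of $S$ is a nonzero element of $Q_{3-k}\cap HS$. This proves (iii).

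The standard monomials are $z_0^\alpha z_{64}^\beta y^{(1)}_{E_1}y^{(2)}_{E_2}$. The pairs $(E_1,E_2)$ correspond bijectively to the subsets of $\{13,18,20,8,16,32\}$, and the exponent of $t$ in the image is $64\beta$ plus the sum of the subset. These six numbers have $2$-adic valuations $0,1,\ldots,5$, so their subset sums are distinct modulo $64$. Hence the image determines $E_1$, $E_2$, $\beta$ and $\alpha$.

(b) Take a variable $z^{k}_{ij}$ for $v_{k,i}+v_{k,j}$ whenever $i<j$, and a variable $z^k_{ii}$ for $2v_{k,i}$ whenever $v_{k,i}$ is a unit vector. Let $Y_k$ be the symmetric $16\times16$ matrix with these entries, completed by putting $z^{3-k}_{2i-1,2i}$ in position $(8+i,8+i)$ for $i=1,\ldots,7$. Its minors lie in the toric ideal, and (i) holds. Let the $18$ variables $z^k_{ii}$ be the smallest, and order the other $z^k_{ij}$ by increasing $j$, breaking ties arbitrarily. Then (ii) holds, because $2i<8+i$.

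The principal submatrices of $Y_{3-k}$ on $\{9,10\}$ and on $\{11,12\}$ have all their entries in $V_k$. For a hyperplane $H$ of $V_k$, the ring $K[V_k]/(H)$ is a polynomial ring in one variable. So a nonzero linear combination of the two determinants lies in $HS$. This proves (iii).

Call $v_{k,i}$ \emph{inner} if $9\leq i\leq15$. Using the defining relations for $i=7,6,\ldots,1$ in turn, we can bring any integer combination $w$ of the $v_{k,i}$ into a normal form $w=\sum c_{k,i}v_{k,i}$, in which all $c_{k,i}\in\ZZ$ and the inner coefficients are $0$ or $1$. This process preserves the parities of the two sums $\sum_ic_{k,i}$. The $v_{k,i}$ with $i\leq15$ form two binary trees, with the unit vectors as leaves. The coordinate of $w$ at a leaf is
\[
c+\frac{c'}2+\frac{c''}4+\frac{c'''}8,
\]
where $c$ is the coefficient of the leaf and $c',c'',c'''\in\{0,1\}$ are those of its ancestors. Hence the normal form is unique, and $w\geq0$ if and only if all $c_{k,i}\geq0$.

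The image of a standard monomial is already in normal form, and its coefficients determine the monomial. So the standard monomials have distinct images. Finally, if $w\in\ZZ\Gamma$ and $w\geq0$, then the $c_{k,i}$ are nonnegative and both sums $\sum_ic_{k,i}$ are even. Hence $w\in\Gamma$. Thus $\Gamma=\ZZ\Gamma\cap\QQ_{\geq0}^{18}$ is normal, and $R$ is the Ehrhart ring of a $17$-dimensional lattice simplex.
\end{proof}

\section{Further classes of ideals without Koszul filtration}
\label{two}

By \cite[Theorem 1.1]{EHH}, the rings of Theorem~\ref{toric} still have a linear flag. For the lexicographic order even this can fail.

\begin{Theorem}\label{lex}
Let $K$ be any field, and let $I\subset S=K[r,r',p,q,p',q']$ be generated by the $2$-minors of the matrices
\[
Y_1=\begin{pmatrix}0&p&q\\p&p'&r\\q&r&q'\end{pmatrix},\qquad
Y_2=\begin{pmatrix}0&p'&q'\\p'&p&r'\\q'&r'&q\end{pmatrix}.
\]
Then $I$ has a quadratic Gr\"obner basis with respect to the lexicographic order induced by $r>r'>p>q>p'>q'$. No nonzero linear form of $R=S/I$ has an annihilator generated by linear forms. In particular, $R$ has no linear flag.
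\end{Theorem}

\begin{proof}
The minors of $Y_1$ span the space $Q_1$ with basis
\[
p^2,\quad pq,\quad q^2,\quad rp-p'q,\quad rq-q'p,\quad r^2-p'q' .
\]
Their initial terms generate $(p,q,r)^2$. They define a hyperplane section of the Veronese surface, whose Hilbert series $(1+3t)/(1-t)^2$ equals that of $K[p,q,r,p',q']/(p,q,r)^2$. So they form a Gr\"obner basis. The same holds for $Y_2$, with initial ideal $(p',q',r')^2$. Hence $I$ has a quadratic Gr\"obner basis, $Q=Q_1\oplus Q_2$ is split, and $H_R=1+6t+9t^2$.

Suppose that $0\neq\ell\in V$ and $0:\ell=CR$ with $C\subset V$. Since $R_3=0$, we have $R_2\subset CR$, and so $\dim C\geq2$. By Lemma~\ref{split}(b) with $N'=0$, and by symmetry, we may assume that $\ell C\subset Q_1$. An element of $Q_1$ has the form
\[
\alpha(r^2-p'q')+p(\beta r-\gamma q')+q(\gamma r-\beta p')+f(p,q).
\]
Suppose that it is a product of linear forms. Setting $p=q=0$ shows that $\alpha=0$. Then $\beta=\gamma=0$, since otherwise the quadric would have rank $4$. It follows that $C\subset Kp+Kq$. But $rp'$ is nonzero in $R/(p,q)$, contradicting $R_2\subset CR$.
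\end{proof}

The failure is not caused by zero divisors in $R$.

\begin{Theorem}\label{ufd}
Let $K$ be algebraically closed, and let $q_1,\ldots,q_{16}$ be general quadrics in $y_1,\ldots,y_{19}$. Let $I\subset K[x_1,\ldots,x_{16},y_1,\ldots,y_{19}]$ be generated by the forms $f_i=x_iy_i+q_i$. Then the $f_i$ are a Gr\"obner basis for the lexicographic order, and $R=S/I$ is a factorial complete intersection without linear flag.
\end{Theorem}

\begin{proof}
The initial terms $x_iy_i$ are pairwise coprime, so the $f_i$ form a Gr\"obner basis and a regular sequence.

Consider a point with $y\neq0$ at which exactly $z$ of $y_1,\ldots,y_{16}$ vanish. Such points form a family of dimension $34-z$ in $\mathbb P^{34}$. The vanishing of the $f_i$ at the point imposes $16$ conditions on the $q_i$. The Jacobian matrix then has rank less than $16$ exactly when the $z$ rows $(\partial f_i/\partial y_j)_j$ with $y_i=0$ are dependent. These rows are arbitrary vectors annihilating $y$, so for $z\geq1$ this imposes $19-z$ further conditions. Since $35-z>34-z$, there is no such singular point for general $q_i$. On $y=0$, singular points satisfy $x_1\cdots x_{16}=0$. So the singular locus of $R$ has codimension at least $19-15=4$. A complete intersection which is regular in codimension at most $3$ is factorial \cite[XI, Corollaire 3.14]{G}.

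Suppose that $0=N_0\subset\cdots\subset N_{35}=V$ is a linear flag. We claim that for each $j$ a basis of the image of $Q$ in $S/N_jS$ is a regular sequence. This property passes from $N_j$ to $N_{j+1}=N_j+K\ell$ if $\ell$ is regular on $R/N_jR$. Otherwise a nonzero linear form $r$ annihilates $\ell$. We may then take $\ell r$ as the first element of the basis, and replacing it by $\ell$ again gives a regular sequence. This proves the claim.

Choose $j$ such that $y_1,\ldots,y_{19}$ span a space of dimension $8$ modulo $N_j$. The $f_i$ lie in the ideal of this space, so their images span a space of dimension at most $8$. Hence there is an $8$-dimensional subspace $W\subset K^{35}$, projecting injectively to the $y$-coordinates, on which the $f_i$ span a space of dimension at most $8$. For a fixed such $W$, the restrictions of the $f_i$ are arbitrary elements of the $36$-dimensional space of quadrics on $W$. So the condition has codimension $(16-8)(36-8)=224$. The subspaces $W$ form a family of dimension $8\cdot27=216$. Thus no such $W$ exists for general $q_i$.
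\end{proof}

Recall that the binomial edge ideal $J_G$ of a graph $G$ is generated by the minors $x_vy_w-x_wy_v$, where $\{v,w\}$ runs over the edges. By \cite[Theorem 2.1]{EHH} and \cite{BNTW}, the ring $S/J_G$ has a Koszul filtration if $G$ is closed. By \cite[Theorem 1.2]{LMMP}, it is Koszul if and only if $G$ is chordal and has no induced claw or tent. Here the claw is $K_{1,3}$, and the tent is a triangle with a further triangle attached to each edge.

\begin{Theorem}\label{graph}
Let $m\geq10$. Let $G$ be the graph obtained from the complete graph on $b_1,c_1,\ldots,b_m,c_m$ by adding vertices $a_1,\ldots,a_m$, where $a_i$ is adjacent only to $b_i$ and $c_i$. Then, over any field, $R=S/J_G$ is Koszul and has no Koszul filtration.
\end{Theorem}

\begin{proof}
The graph is chordal. A claw or a tent has three pairwise nonadjacent vertices, any two of which have a common neighbor. In $G$ two of them would be among the $a_i$, which is impossible. So $R$ is Koszul.

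Suppose that $R$ has a Koszul filtration $\MF$. Koszul filtrations persist under field extension, so we may assume that $K$ is infinite.

We extend the notation $x_v,y_v$ linearly to linear combinations of vertices. Put $[e,f]=x_ey_f-x_fy_e$, and $\lambda_e=\alpha x_e+\beta y_e$ for $\lambda=(\alpha,\beta)\in K^2$. Let $E_i=Kb_i+Kc_i$ and $E=\bigoplus_iE_i$, and let $V_0$ be spanned by the $x_e,y_e$ with $e\in E$. Then $Q=Q_0\oplus\cdots\oplus Q_m$, where $Q_0$ is spanned by the $[e,f]$ with $e,f\in E$, and $Q_i=[a_i,E_i]$ for $i\geq1$.

The multigrading by vertices shows that the linear syzygies are spanned by the relations $\lambda_u[v,w]+\lambda_v[w,u]+\lambda_w[u,v]=0$ of the triangles of $G$. So Lemma~\ref{lift} gives the following. Let $i\geq1$, and let $N'\in\MF$ be such that all elements of $\Lambda(N')$ have $i$th component zero. If $\sigma\in V\otimes Q$ and $\mu(\sigma)\in N'S$, then for some $\lambda\in K^2$,
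\begin{equation}\label{tri}
\sigma_i\equiv\lambda_{b_i}\otimes[a_i,c_i]-\lambda_{c_i}\otimes[a_i,b_i]\pmod{N'\otimes Q_i}.
\end{equation}

\smallskip
\emph{The initial step.} Two monomials of the same multidegree are equal in $R$ exactly when they have the same degree in the $x$-variables on each connected component of their support. Hence the dimension of a multigraded piece of $R$ is the product, over these components, of one plus the degree on the component. All components except at most one are single vertices $a_i$. Summing over the multidegrees gives
\[
H_R=\varphi^m+mt\psi'\varphi^{m-1},\qquad \psi=\frac1{(1-t)^3}-\frac1{1-t},\qquad\varphi=\frac1{(1-t)^2}+\psi .
\]
So $H_R(-1)=(-1/8)^{m-1}(m-2)/16\neq0$. Let $(N'_0,N_0,C_0)$ be a step as in Lemma~\ref{start}, let $g$ be its map \eqref{g}, and put $\Sigma=\{i\geq1:g_i\neq0\}$.

The ideal generated by the variables of $E_2,\ldots,E_m$ and the minors of the triangle $a_1b_1c_1$ is a minimal prime of $J_G$ \cite[Corollary 3.9]{HHHKR}. It has dimension $2m+2$, and it lies in the prime $V_0S$ of dimension $2m$. Hence an $R$-sequence in $V_0$ has length at most $2$, and so $\dim(N'_0\cap V_0)\leq2$.

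Choose $r,r'\in C_0$, independent modulo $N'_0$, with $g_i(r)\neq0$ for all $i\in\Sigma$. Put $D=N'_0+Kr+Kr'$. Apply \eqref{tri} to $r'\otimes g(r)-r\otimes g(r')$. For each $i\in\Sigma$ we obtain $\lambda\neq0$ with $\lambda_{b_i},\lambda_{c_i}\in D$. Since $\dim(D\cap V_0)\leq4$, we have $|\Sigma|\leq2$. So $\Omega=[m]\setminus\Sigma$ has at least $8$ elements.

Let $\MG$ consist of those $N\in\MF$ for which all elements of $\Lambda(N)$ have $i$th component zero for all $i\in\Omega$. Then $N_0\in\MG$. Call a form $\lambda_e$ \emph{forbidden} if $\lambda\neq0$ and $0\neq e\in E_i$ for some $i\in\Omega$.

\smallskip
\emph{Claim 1. Let $(N',N,C)$ be the step of $N\in\MG$. If $N'$ contains no forbidden form, then $C\in\MG$.}

Let $f\in\Lambda(C)$ and $i\in\Omega$. Choose $\tau$ as in \eqref{tau}, and apply \eqref{tri} to $\sigma=\ell\otimes f-\tau$. Here $\sigma_i=\ell\otimes f_i$. If $f_i\neq0$, then the right side of \eqref{tri} has rank one modulo $N'$. So $\lambda\neq0$, and $\lambda_{b_i},\lambda_{c_i}$ are dependent modulo $N'$. This gives a forbidden form in $N'$. Hence $f_i=0$.

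\smallskip
\emph{Claim 2. No member of $\MG$ contains a forbidden form.}

Let $N$ be a counterexample of least dimension, with step $(N',N,C)$. Then $C\in\MG$ by Claim~1. After changing bases in $K^2$ and in $E_i$, we may assume that $\ell=x_b$, where $(a,b,c)=(a_i,b_i,c_i)$ and $i\in\Omega$. For $e\in E$ we have
\[
x_b[a,e]=x_a[b,e]+x_e[a,b]\in J_G .
\]
Hence $[a,e]=f+q$ with $f\in CV$ and $q\in Q$. Choose $\tau$ for $f$ as in \eqref{tau}, and apply \eqref{tri} to
\[
\sigma=x_a\otimes[b,e]+x_e\otimes[a,b]-x_b\otimes q-\tau .
\]
Writing $q_i=\alpha[a,b]+\beta[a,c]$, we get $-\beta x_b\equiv\lambda_b$ and $x_e-\alpha x_b\equiv-\lambda_c$ modulo $N'$. As $N'$ contains no forbidden form, $\lambda=(-\beta,0)$, and so $x_e\equiv\alpha x_b+\beta x_c$. Thus $U=\{e\in E:x_e\in N'\}$ has codimension at most $2$ in $E$. For $e\in U$ we have $x_by_e=x_ey_b$ in $R$, so that $x_e,y_e\in C$. Hence the image of $V_0$ in $V/C$ has a basis $w_1,\ldots,w_\rho$ with $\rho\leq4$.

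Write $S/CS=B[w_1,\ldots,w_\rho]$, where $B$ is a polynomial ring. There are at least $16$ quadrics $[a_j,b_j]$, $[a_j,c_j]$ with $j\in\Omega$. Their images are $B$-linear combinations of the monomials of degree $1$ or $2$ in the $w$'s, of which there are at most $14$. So the images satisfy a nontrivial relation with coefficients in $B$. By Lemma~\ref{lift}, and since $C\in\MG$, these coefficients are the images of the corresponding coefficients of a syzygy of $J_G$.

But in any syzygy of $J_G$ the coefficients of $[a_j,b_j]$ and $[a_j,c_j]$ lie in $V_0S$. To see this, reduce the syzygy modulo $(V_0S)^2$ and read off the coefficients of $x_{b_j}$ and $x_{c_j}$. So the coefficients of our relation lie in $B\cap(w_1,\ldots,w_\rho)=0$. This contradiction proves Claim~2.

\smallskip
\emph{Conclusion.} By the two claims, $\MG$ is closed. We show that it covers a space of one of the following two kinds:
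\begin{enumerate}
\item[(1)] $K\lambda_e+K\lambda_f$, with $\lambda\neq0$ and $e,f\in E$ independent;
\item[(2)] $Kx_w+Ky_w$, with $0\neq w\in E$.
\end{enumerate}
If $\Sigma\neq\emptyset$, then $C_0\supset D$ contains a space of the first kind. If $\Sigma=\emptyset$, then $g(r)$ is a nonzero element of $Q_0$ in the ideal of $N_0\cap V_0$, a space of dimension at most $3$. We can write $g(r)=\sum_{j=1}^s[e_j,f_j]$ with $e_1,f_1,\ldots,e_s,f_s$ independent. Such a quadric lies in no ideal generated by fewer than $2s$ linear forms, so $s=1$. Every linear space on the quadric surface $[e_1,f_1]=0$ lies in a line of one of its two rulings. So $N_0$ contains a space of the first or of the second kind.

For $e,w\in E$ we have $x_w\lambda_e=\lambda_wx_e$ and $y_w\lambda_e=\lambda_wy_e$ in $R$. Therefore Lemma~\ref{descent}, applied to a covered space of the first kind, yields one of the second kind. Applied to the latter, it shows that $\{\lambda_e:e\in E\}$ is covered for some $\lambda\neq0$. This contradicts Claim~2.
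\end{proof}

Three questions remain open. We do not know whether every toric ring with a quadratic Gr\"obner basis has a linear flag. The initial ideals in Theorem~\ref{toric} contain squares, and we do not know whether a toric ring with a squarefree quadratic initial ideal always has a Koszul filtration. Finally, Theorem~\ref{graph} does not classify the graphs whose binomial edge ideal admits a Koszul filtration, and we make no claim that its bound $m\geq10$ is optimal.

\begin{thebibliography}{99}

\bibitem{B} E. Berghofer, \emph{The pinched Veronese has no Koszul filtration}, arXiv:2611.21324.

\bibitem{BNTW} E. Berghofer, L. Nicklasson, P. Thompson, T. Westerb\"ack, \emph{Constructing Koszul filtrations: existence and non-existence for G-quadratic algebras}, arXiv:2602.06490, version of December 2026.

\bibitem{CTV} A. Conca, N. V. Trung, G. Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. \textbf{89} (2001), 201--216.

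\bibitem{D} A. D'Al\`i, \emph{On strongly Koszul algebras and tidy Gr\"obner bases}, arXiv:2512.11778.

\bibitem{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{EHH} V. Ene, J. Herzog, T. Hibi, \emph{Linear flags and Koszul filtrations}, Kyoto J. Math. \textbf{55} (2015), 517--530; arXiv:1312.2190.

\bibitem{G} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{HS} I. B. Henriques, L. M. \c{S}ega, \emph{Free resolutions over short Gorenstein local rings}, Math. Z. \textbf{267} (2011), 645--663.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. \textbf{45} (2010), 317--333.

\bibitem{LMMP} A. LaClair, M. Mastroeni, J. McCullough, I. Peeva, \emph{Koszul binomial edge ideals}, arXiv:2601.15243.

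\bibitem{St} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\end{thebibliography}
\end{document}
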